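\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\etal}{\emph{et al.}}
\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Switching rule for the spontaneous creation of discrete breathers in Josephson arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which junctions of a frustrated Josephson ladder start to whirl when a uniform bias current is raised from zero. For weak damping $\alpha$ and anisotropy parameter $\eta\ll\alpha^2$, we prove from the circuit equations a recursion that gives the depinning currents junction by junction. It applies to ladders of any length with any arrangement of trapped vortices. An isolated vortex turns into a single-site breather under a sharp condition. Without vortices, a switching front crosses the ladder and can stop at the last junction. We also prove that a uniform current pulse creates an edge breather of any prescribed size.
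\end{abstract}

\maketitle

A uniform nonlinear lattice can sustain motion that stays confined to a few sites. Such excitations are known as discrete breathers (DBs)\cite{flach}, and their existence in weakly coupled dissipative networks is established by continuation from the uncoupled limit\cite{sepulchre}. In a Josephson ladder (JL) they consist of whirling junctions next to static ones. They are normally prepared with an additional local current\cite{mazo,trias00,binder}.

Schuster, Pignatelli, and Ustinov\cite{schuster} observed that in a magnetic field a uniform current is enough. They explained this qualitatively by the motion of trapped vortices, which leave DBs behind in simulations\cite{trias02}. Segall \etal\cite{segall} confirmed the observation. They also showed, by experiment and simulation, that a field makes a locally prepared DB spread to one side. On the analytical side, Barahona \etal\cite{barahona} found where the static states lose stability and showed that depinning is dominated by the edges. The currents at which existing DBs and edge states break down have been estimated from dc circuit models\cite{trias01,page}. To our knowledge, there is no theory of which running state is reached after depinning, and no proof that it can be a DB.

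In this paper we solve this problem for strongly anisotropic, weakly damped arrays. We follow the solution from zero bias through all switching events to infinite time, with estimates that are independent of the length of the ladder. This gives the positions and sizes of the DBs and the currents at which they appear and grow. As in Ref.~\onlinecite{schuster}, we call a state a DB if some vertical junctions whirl while the others stay static. We do not prove that the final motion is periodic.

We describe each Josephson junction (JJ) by the RCSJ model and neglect mutual inductances\cite{trias01}. The vertical JJs, or \emph{sites}, have phases $\phi_0,\dots,\phi_N$. Cell $n$ lies between sites $n-1$ and $n$ and contains $m$ horizontal JJs with phases $\psi_n^i$. The JL has $m=2$, and the three-junction cell has $m=N=1$. With $\D=d^2/dt^2+\alpha\,d/dt$, the equations are
\begin{align}
\D\phi_n+\sin\phi_n&=\gamma+\eta(K_{n+1}-K_n),\label{v}\\
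\D\psi_n^i+\sin\psi_n^i&=K_n,\label{h}\\
bK_n=\phi_n-\phi_{n-1}&-\sum_i\psi_n^i+2\pi(f-q_n).\label{flux}
\end{align}
Here $\gamma$ is the bias, $f$ the frustration, and $\eta$ the ratio of horizontal to vertical JJ areas. Further, $b=\eta\beta_L$, where $\beta_L$ is the self-inductance parameter. The mesh current is $\eta K_n$, with $K_0=K_{N+1}=0$. The integer $q_n$ is the initial vortex number of cell $n$. We write
\begin{equation}
\gamma=1-\eta\mu .
\end{equation}

For small $\eta$, a static state (SS) is specified by choosing in each cell a root of
\begin{equation}
m\psi+b\sin\psi=2\pi(f-q_n),\qquad j_n=\sin\psi .\label{root}
\end{equation}
For the single cell we take any $b>0$ and any root with $1+b\cos\psi>0$ and $0<|j_1|<1$. For the JL, stability requires $|\psi|<\pi/2$, as in Ref.~\onlinecite{barahona}. We take $0<b\le4\pi/9$ and, using periodicity and reflection, $0<f\le1/2$. An empty cell ($q_n=0$) then carries $j_n=j\in(0,1)$. A vortex cell ($q_n=1$) is possible for
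\begin{equation}
f>\tfrac12-b/2\pi \label{window}
\end{equation}
and carries $j_n=-h$. In this window $2\pi f>\pi/3+b/2$, so $1/2<j\le h<1$, and we allow all $2^N$ arrangements of vortices.

We fix $b$ and $f$ and consider any sequence of parameters along which
\begin{equation}
\theta=\alpha+\frac{\sqrt\eta}{\alpha}\to0,\qquad
\kappa=\frac{\alpha}{\eta^{1/4}}\to\kappa_*\in[0,\infty].\label{limit}
\end{equation}
The word ``eventually'' means beyond some term of the sequence. This term does not depend on $N$ or on the arrangement of vortices. A \emph{ramp} starts in the SS at $\gamma=0$, lowers $\mu$ smoothly to a final value $\mu_f\in(0,3)$, and holds it there. It is \emph{slow} if $|\dot\mu|\le\sigma$, where $\sigma>0$ is small enough and may depend on all parameters, including $N$.

The number $\kappa$ is the effective damping of a JJ close to its critical current. It enters through the equation
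\begin{equation}
x''+\kappa_*x'=\tfrac12x^2-\eps_1 ,\label{step}
\end{equation}
started from rest at $x=-\sqrt{2\eps_0}$, with $\eps_1<\eps_0$. We show below that there is a threshold $G(\eps_0)$ such that the solution runs away for $\eps_1<G$ and is captured for $\eps_1>G$. It satisfies $0\le G\le\eps_0/4$, and
\begin{equation}
G=\eps_0/4\ \text{ if }\kappa_*=0,\qquad G=0\ \text{ if }\kappa_*^4\ge8\eps_0.\label{G}
\end{equation}
The first case is the familiar equal-area criterion\cite{kundur}. For $\kappa_*=\infty$ we set $G=0$.

By Eq.~(\ref{v}), a cell with $j_n>0$ \emph{loads} its left site and \emph{relieves} its right site. For $j_n<0$ the roles are exchanged. We say that the loaded site is \emph{upstream} of the relieved one. A site is a \emph{source} if no cell relieves it, a \emph{sink} if no cell loads it, and a \emph{link} otherwise. Define
\begin{equation}
\lambda_n=\sum_{\text{cells $r$ loading $n$}}|j_r|\;+\sum_{\text{cells relieving $n$}}\frac1m .
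\end{equation}
These numbers belong to a finite set $\mathcal M$ that is independent of $N$.

For a source put $\mu_n=\lambda_n$. For any other site, let $\nu$ be the smallest $\mu_{n'}$ among its upstream neighbors $n'$, and let $r$ be the cell joining it to that neighbor. Put
\begin{equation}
\mu_n=\begin{cases}
\lambda_n,&\nu-\lambda_n>G\big(\nu-\lambda_n+|j_r|+\frac1m\big),\\
\nu,&\text{otherwise.}
\end{cases}\label{rule}
\end{equation}
We exclude the borderline case $\nu-\lambda_n=G>0$. If $\kappa_*<\infty$ and a sink has two upstream neighbors with the same value $\nu$, we make no claim about that sink for $\mu_f<\nu$. This affects no other site.

\emph{Theorem 1. Let $\mu_f\notin\mathcal M$. Eventually, every slow ramp has the following outcome. If $\mu_n>\mu_f$, JJ $n$ whirls, with $\dot\phi_n=1/\alpha+O(1)$ for all large times. If $\mu_n<\mu_f$, JJ $n$ never slips, and $\phi_n=\pi/2+O(\sqrt\eta)$ at all times after the ramp.}

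The depinning current of JJ $n$ is therefore
\begin{equation}
\gamma_c^n=1-\eta\,[\mu_n+o(1)].
\end{equation}

We first apply the rule to the single cell. It has a source with $\lambda=|j_1|<1$ and a sink with $\lambda=1$. Both JJs depin at $\mu=|j_1|$, and the ramp ends in the homogeneous whirling state (HWS). Thus low anisotropy alone does not produce a DB. Within this model, the single-cell DBs of Ref.~\onlinecite{schuster} rely on terms that vanish in the limit (\ref{limit}).

Next we take a JL without vortices. Site $0$ is the only source, and $\mu_0=\dots=\mu_{N-1}=j$. A front starts at one edge and crosses the ladder. The last JJ survives if
\begin{equation}
j-\tfrac12>G(2j),\label{edge}
\end{equation}
and it then holds until $\mu=1/2$, whatever the field. If the inequality is reversed, the HWS forms. For $\kappa_*=0$ condition (\ref{edge}) always fails. For $\kappa_*\ge2$ it reads
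\begin{equation}
f>\frac16+\frac{b}{4\pi}.\label{onset}
\end{equation}
In this range a DB forms without any trapped vortex.

Now let the JL contain isolated vortices: the first cell is empty, and each vortex is followed by at least two empty cells. The site to the right of each vortex is a source with $\mu_n=j+h$. Suppose that
\begin{equation}
h-\tfrac12>G(j+h).\label{single}
\end{equation}
Then all other sites have $\mu_n\le j+1/2$. A ramp that ends in the interval
\begin{equation}
j+\tfrac12<\mu_f<j+h
\end{equation}
creates \emph{exactly one single-site DB per vortex}, however long the ladder is. If (\ref{single}) is reversed, all links up to the next sink switch together with the source. Condition (\ref{single}) holds throughout the window (\ref{window}) when $\kappa_*\ge2$. It holds for \emph{every} $\kappa_*$ when $3h>j+2$. This is a nonempty interval of $f$, because $h\to1$ at the lower end of the window while $j$ stays below $1$.

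The front in the vortex-free ladder can also be stopped at will.

\emph{Theorem 2. Take a JL without vortices, any $0<f\le1/2$, and any $\kappa_*$. Eventually, for every $N$ and $1\le k\le N$, the following holds. If a slow ramp toward $\mu_f=j/2$ is interrupted by resetting the bias to $1-3\eta$ during a suitable time interval, then JJs $0,\dots,k-1$ whirl forever and the others never slip. The length of this interval is at least a constant times $\eta^{-1/4}$.}

The 20-cell sample of Ref.~\onlinecite{schuster} has $b\approx0.6$. For this value Eq.~(\ref{onset}) gives $f>0.21$ and Eq.~(\ref{window}) gives $f>0.40$. The experiment found one edge lagging behind for $0.25<|f|<0.35$. Closer to half-integer frustration it found three successive transitions, in the order center, one edge, other edge. For large $\kappa_*$ and one isolated vortex in the left half, our rule gives the same order, at $\mu=j+1/2$, $j$, and $1/2$. This resemblance is only suggestive. The sample has $\eta=0.5$, $\alpha\approx0.03$, and small $\kappa$, and it lies outside the regime (\ref{limit}).

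We now prove the theorems. The constants $c,C>0$ and those in $O(\cdot)$ are independent of $\alpha$, $\eta$, $N$, time, the ramp, and the arrangement of vortices.

We begin with the SS for $0\le\gamma\le1-3\eta$. Given numbers $|K_n|\le1$, put $\phi_n=\arcsin[\gamma+\eta(K_{n+1}-K_n)]$. The argument is at most $1-\eta$, so $\cos\phi_n\ge\sqrt\eta$ and $|\phi_n-\phi_{n-1}|\le4\sqrt\eta$. Add $\phi_n-\phi_{n-1}$ to the right side of Eq.~(\ref{root}), continue the chosen root, and take its sine as the new $K_n$. This map has Lipschitz constant $O(\sqrt\eta)$ in the maximum norm. Its fixed point is a SS with $K_n=j_n+O(\sqrt\eta)$.

For variations $\xi_n$ of $\phi_n$ and $\zeta_n^i$ of $\psi_n^i$, the second variation of the potential energy is
\begin{multline*}
\sum_n\xi_n^2\cos\phi_n+\eta\sum_n\Big[\sum_i(\zeta_n^i)^2\cos\psi_n^i\\
+\frac1b\Big(\xi_n-\xi_{n-1}-\sum_i\zeta_n^i\Big)^2\Big].
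\end{multline*}
The bracket is at least $c|\zeta_n|^2-C(\xi_n-\xi_{n-1})^2$, so the form is positive for small $\eta$. The SS is therefore exponentially stable. A solution follows a compact branch of exponentially stable equilibria arbitrarily closely if the parameter varies slowly enough\cite{khalil}. We set $t=0$ when $\mu=3$, and may assume that the solution is then as close to the SS as we wish. In the JL, uniqueness gives $\psi_n^1=\psi_n^2=\psi_n$ at all times. Perturbations of this symmetry are treated at the end.

The main step reduces the array to separate sites that interact only through switching events. Put
\[
u_n=\phi_n-\pi/2,\qquad x_n=u_n/\sqrt\eta,\qquad\tau=\eta^{1/4}t,
\]
and let a prime denote $d/d\tau$. Site $n$ \emph{departs} at the first time $t_n$ at which $x_n=A$. It \emph{escapes} at the first time $T_n$ at which $u_n=u_*$. The constants $A>\sqrt{10}$ and $u_*\in(0,1)$ are chosen below. Let $\bar K_n=j_n$ until one of the two sites of cell $n$ escapes. Afterwards let $\bar K_n=1/m$ if only the right site has escaped, and $\bar K_n=-1/m$ if only the left one has. Put $\bar K_0=\bar K_{N+1}=0$. For $t<T_n$ the \emph{margin} of site $n$ is
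\begin{equation}
\eps_n=\mu-\bar K_{n+1}+\bar K_n\le5 .
\end{equation}
Finally, let $V(s)=(1-e^{-\alpha s})/\alpha$.

\emph{Lemma 1. Let $\theta$ be small, and let $\mu(t)\in[0,3]$ be piecewise continuous for $t\ge0$. Up to time $t_n$ there is a function $y_n$, with $y_n(0)=x_n'(0)$, such that $|x_n|+|y_n|\le C$ and}
\begin{equation}
\begin{aligned}
x_n'&=y_n+O(\eta^{1/4}),\\
y_n'&=-\kappa y_n+\tfrac12x_n^2-\eps_n+O(\eta^{1/4}).
\end{aligned}\label{red}
\end{equation}
\emph{If $t_n<\infty$, then $T_n-t_n$ is bounded in terms of $\alpha$ and $\eta$, and}
\begin{equation}
\dot\phi_n=V(t-T_n)+O(1)\quad\text{for all }t\ge T_n.\label{whirl}
\end{equation}

\emph{Proof.} (i) We start with a crude bound. Equations (\ref{v})--(\ref{flux}) give
\begin{align}
\D u_n&=1-\cos u_n+\eta(K_{n+1}-K_n-\mu),\label{u}\\
b\D K_n+mK_n&=\D u_n-\D u_{n-1}+\sum_i\sin\psi_n^i.\label{K}
\end{align}
The Green's function of the left side of (\ref{K}) is $e^{-\alpha t/2}\sin(\omega t)/b\omega$, with $\omega^2=m/b-\alpha^2/4$. It and its derivative have $L^1$ norms $O(1/\alpha)$. Hence the maximum $S$ of $|K_n|+|\dot K_n|$ over all cells and all earlier times satisfies $S\le C(1+\eta S)/\alpha$. Since $\eta/\alpha$ is small, $S\le C/\alpha$. At all times, therefore,
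\begin{equation}
\D u_n=1-\cos u_n+O(\eta/\alpha),\qquad|\ddot u_n|\le6.\label{crude}
\end{equation}

We next assume that $|K_n|\le2M$ in every cell until both its sites have escaped. We shall deduce $|K_n|\le M$ for a suitable constant $M\ge2$. By continuity, the assumption then never fails. Constants that depend on $M$ are written $C_M$.

(ii) Consider a site before it escapes, and drop its index. The last term of (\ref{u}) is at most $B\eta$ in modulus, where $B=4M+3$. Choose $A^2=5B$. Then
\begin{equation}
\D u\ge u^2/4\quad\text{for }A\sqrt\eta\le|u|\le1.\label{push}
\end{equation}
The function
\[
H_\pm=\tfrac12\dot u^2-(u-\sin u)\mp B\eta u
\]
does not increase while $\pm\dot u\ge0$. By (\ref{push}) and the initial data, every interval of decrease of $u$ starts with $|u|\le A\sqrt\eta$ and $H_-\le C_M\eta^{3/2}$. This implies $u\ge-C_M\sqrt\eta$ throughout. Every interval of increase then starts with $H_+\le C_M\eta^{3/2}$. It follows that $|\dot u|\le C_M\eta^{3/4}$ before departure, and that $|\dot u|\le1$ before escape when $\theta$ is small. After departure, (\ref{push}) makes $u$ increase monotonically to $u_*$, in a time bounded in terms of $\alpha$ and $\eta$. Writing $u^+=\max(u,0)$, we obtain
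\begin{equation}
\int_0^te^{-c\alpha(t-s)}|\dot u|\,ds\le u^+(t)+C_M\theta\eta^{1/4}.\label{var}
\end{equation}

Let $u_1=\max(A\sqrt\eta,\alpha^2)$, and take $2u_1\le U\le u_*$. While $u$ crosses $[U/2,U]$, Eq.~(\ref{push}) gives $d(\dot u^2/2)/du\ge U^2/32$ whenever $\dot u\le U^{3/2}/32$. Hence $\dot u\ge U^{3/2}/32$ at $u=U$. The integral of $u$ over the times with $u\ge2u_1$ is then at most $64$. For small $\theta$ this gives
\begin{equation}
\int_0^te^{-\alpha(t-s)}u^+ds\le2u_1/\alpha+64\le65 .\label{area}
\end{equation}

(iii) Consider a cell neither of whose sites has escaped, and put $\Delta=u_n-u_{n-1}$. Its vector $\psi$ of horizontal phases moves in the potential $-\sum_i\cos\psi^i+bK^2/2$. For small $\Delta$ this potential has a nondegenerate minimum $\Psi(\Delta)$ near the chosen root. Let $\zeta=\psi-\Psi(\Delta)$, and let $P$ be the excess of the potential over this minimum. For small $\zeta$, both $P$ and $\zeta\cdot\nabla P$ are comparable to $|\zeta|^2$. The function $E=|\dot\psi|^2/2+P+\alpha\,\zeta\cdot\dot\psi/2$ is comparable to $|\dot\psi|^2+|\zeta|^2$ and obeys
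\begin{align*}
\dot E&=-\frac\alpha2\big(|\dot\psi|^2+\zeta\cdot\nabla P+\alpha\,\zeta\cdot\dot\psi\big)+O(\sqrt E\,|\dot\Delta|)\\
&\le-2c\alpha E+C\sqrt E\,|\dot\Delta| .
\end{align*}
We integrate this inequality for $\sqrt E$ and use (\ref{var}) and (\ref{flux}). The result is
\begin{equation}
\sqrt E+|K_n-j_n|\le C(u_n^++u_{n-1}^+)+C_M\theta\eta^{1/4}.\label{quiet}
\end{equation}
We fix $u_*$, independently of $M$, so small that this bound keeps $\zeta$ in the region where it was derived and gives $|K_n|\le2$. Equation (\ref{flux}) also gives $|\dot K_n|\le C$.

(iv) Consider a site after its escape time $T$. Put $v=\dot u$ and $Z(t)=1+V(t-T)$. Since $Z$ is comparable to $\min(1+t-T,1/\alpha)$,
\begin{equation}
\int_T^t\frac{e^{-\alpha(t-s)/2}}{Z(s)^{p}}\,ds\le
\begin{cases}CZ(t)^{2/3},&p=1/3,\\ C,&p\ge4/3.\end{cases}\label{sums}
\end{equation}
On bounded time intervals, Eq.~(\ref{crude}) tends to $\ddot u=1-\cos u$ as $\theta\to0$. For $u(T)=u_*$ and $0\le v(T)\le1$, the limiting velocity increases to infinity, uniformly in $v(T)$, because $v^2/2-u+\sin u$ is conserved. Thus $v$ reaches $20$ at some time $T+s_1$ with $s_1\le C$. From then on we use $w=v+(\sin u)/v$, which satisfies
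\[
\dot w+\alpha w=1+O(\eta/\alpha)+\frac{\alpha\sin u}{v}-\frac{\dot v\sin u}{v^2}.
\]
The right side exceeds $1/2$ while $v\ge10$. For small $\alpha$ this gives $w\ge19$ and $w\ge V(t-T-s_1)/2$. Hence $v$ never returns to $10$, and $v\ge cZ$. Integrating the equation for $w$ and using (\ref{sums}) proves (\ref{whirl}).

(v) Consider a cell whose right site escaped at $T=T_n$, for $T\le t\le T_{n-1}$. The opposite case follows by reflection. We need to bound the integrals
\[
I[\Theta]=\int_T^te^{\Lambda(t-s)}\sin\Theta(s)\,ds,\quad
\Lambda=-\alpha,\ -\frac\alpha2\pm i\omega ,
\]
and $|I|$ will denote the largest of the three moduli. In Eq.~(\ref{K}), the contribution of $\D u_{n-1}$ is bounded, by one integration by parts and (\ref{var}). The error term of $\D u_n$ in (\ref{crude}) contributes $O(\eta/\alpha^2)$. Therefore
\begin{equation}
|K_n|+|\dot K_n|\le C\big(1+|I[\phi_n]|+|I[\psi_n]|\big).\label{KI}
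\end{equation}

We claim that
\begin{equation}
|\dot\Theta|\ge cZ-C,\ \ |\ddot\Theta|\le CZ^{2/3}\ \ \Longrightarrow\ \ |I[\Theta]|\le C.\label{ibp}
\end{equation}
Indeed, after a bounded time $|-\Lambda\pm i\dot\Theta|\ge cZ/2$. Write $e^{-\Lambda s\pm i\Theta}$ as its derivative divided by $-\Lambda\pm i\dot\Theta$, and integrate by parts. The boundary terms are bounded, and the remaining integral is bounded by (\ref{sums}) with $p=4/3$. In particular, $|I[\phi_n]|\le C$.

We cannot yet apply (\ref{ibp}) to $\psi_n$. The accelerating JJ sweeps through the resonance of the cell, and the resulting oscillation of $K_n$ might be large. Take a time interval of length at most $1$ starting at $s_0$. By step (i), $b\ddot K_n+mK_n=O(1)$. So on this interval $K_n$ is a free oscillation of frequency $\omega_0=\sqrt{m/b}$, plus a function with two bounded derivatives. Equations (\ref{flux}), (\ref{crude}), and (\ref{whirl}) then give
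\begin{equation}
\dot\psi_n=p_0+p_1\cos(\omega_0s+\vartheta)+R(s),\label{local}
\end{equation}
with $p_0=V(s_0-T)/m+O(1)$ and $|R|+|\dot R|\le C$. We assume nothing about $p_1$.

We use van der Corput's lemma\cite{stein}. If $|\Theta^{(l)}|\ge p$ on an interval, with $\dot\Theta$ monotone when $l=1$, then
\[
\Big|\int e^{i\Theta}g\,ds\Big|\le C_l\,p^{-1/l}\Big(\sup|g|+\int|\dot g|\,ds\Big).
\]
Let $\dot\Theta$ be the first two terms of (\ref{local}), and put the remaining factors into $g$. If $|p_1|\le|p_0|/2$, then $|\dot\Theta|\ge|p_0|/2$. Otherwise the second or the third derivative of $\Theta$ has modulus at least $c|p_0|$ at each point. In both cases the lemma applies on a bounded number of subintervals. The interval thus contributes $O(e^{-\alpha(t-s_0)/2}Z(s_0)^{-1/3})$. Summing with (\ref{sums}), we find
\begin{equation}
|I[\psi_n]|\le CZ^{2/3}.\label{twothirds}
\end{equation}

Now Eqs.~(\ref{KI}), (\ref{flux}), and (\ref{h}) give $\dot\psi_n=V/m+O(Z^{2/3})$ and $\ddot\psi_n=O(Z^{2/3})$. So (\ref{ibp}) does apply, and $|I[\psi_n]|\le C$. By (\ref{KI}), $|K_n|+|\dot K_n|$ is bounded by a constant that does not depend on $M$. We take $M\ge2$ larger than this constant, which closes the argument begun in step (i).

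We also have $\dot\psi_n=V/m+O(1)$. Since $\dot V+\alpha V=1$, Eq.~(\ref{h}) can be written as
\[
K_n-\frac1m=\Big(\frac d{dt}+\alpha\Big)\Big(\dot\psi_n-\frac Vm\Big)+\sin\psi_n .
\]
Consequently
\begin{equation}
\int_T^te^{-\alpha(t-s)}(K_n-1/m)\,ds=O(1).\label{mean}
\end{equation}
The value $1/m$ is the one used in dc circuit models\cite{trias01}. Equation (\ref{mean}) shows that it applies, up to a bounded impulse, from the moment of escape.

(vi) By (\ref{area}), (\ref{quiet}), and (\ref{mean}), for $t<T_n$ we can write
\[
K_{n+1}-K_n=\bar K_{n+1}-\bar K_n+\dot W+\alpha W+O(\eta^{1/4}),
\]
with $W(0)=0$ and $|W|\le C$. Put $y_n=\eta^{-3/4}(\dot u_n-\eta W)$. Before departure, $x_n$ and $y_n$ are bounded by step (ii), and $1-\cos u_n=\eta x_n^2/2+O(\eta^2)$. Equation (\ref{u}) becomes (\ref{red}). \hfill$\square$

We turn to the single-site problem (\ref{red}). For $\eps>0$ put
\[
a=\sqrt{2\eps},\quad z=x+a,\quad H=\tfrac12y^2+\tfrac12az^2-\tfrac16z^3 .
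\]
The \emph{well} is the union over $\rho<1$ of the sets $Q_\rho=\{H\le2\rho a^3/3,\ z<2a\}$. Its \emph{bottom} is $z=y=0$. It meets the axis $y=0$ in $-2a<x<a$. Thus the bottom of the well with margin $\eps_0$ lies in the well with margin $\eps_1$ exactly when
\begin{equation}
\eps_1>\eps_0/4 .\label{quarter}
\end{equation}
At $t=0$ every site is within $O(\sqrt\eta)$ of its bottom.

\emph{Lemma 2. Fix $\delta,\rho\in(0,1)$. Eventually, for slow ramps, the following statements hold.}

\emph{(a) A site whose margin stays below $-\delta$ departs within a time independent of the ramp.}

\emph{(b) If $\kappa_*=\infty$, a site does not depart as long as $\eps\ge\delta$ has held since $t=0$.}

\emph{(c) If $\kappa_*<\infty$, a site in $Q_\rho$ stays in the well as long as $\eps\ge\delta$ and $\eps$ does not jump. After a time independent of the ramp, it stays within $O(\sqrt\theta)$ of the bottom. No waiting is needed if it starts that close.}

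\emph{Proof.} Note that $\eta^{1/4}=\theta/(\kappa+\kappa^{-1})$. Equation (\ref{red}) therefore gives
\begin{equation}
(y+\kappa x)'=\tfrac12x^2-\eps+O(\theta).\label{drift}
\end{equation}
This proves (a), because $x$ and $y$ are bounded before departure.

For (b), put $X=x+y/\kappa=x+o(1)$. Initially $X<-\sqrt\delta$. By (\ref{drift}), $X'<0$ whenever $-\sqrt\delta\le X\le0$. Hence $X$ stays below $-\sqrt\delta$.

For (c), work in $Q_{(1+\rho)/2}$. There $a-z/2\ge c$, and $H$ is comparable to $y^2+z^2$. Let $F=H+c_0\kappa zy$. Since $\kappa$ is bounded, a small $c_0$ makes $F/H$ as close to $1$ as we wish and gives
\begin{align*}
F'={}&-\kappa y^2+c_0\kappa\big[y^2-\kappa zy-z^2(a-z/2)\big]\\
&+O(\eta^{1/4}+|a'|)\le-c\kappa F+C\kappa\theta .
\end{align*}
Here we took the ramp so slow that $|a'|\le\kappa\theta$. An inequality of the same form holds for $F/a^3$. It prevents an exit from $Q_{(1+\rho)/2}$ and brings $F$ down to $O(\theta)$. \hfill$\square$

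Next we construct $G$. In Eq.~(\ref{step}), the first swing lasts as long as $x'>0$. Along it, $Y=x'^2/2$ obeys
\[
dY/dx=\tfrac12x^2-\eps_1-\kappa_*\sqrt{2Y}.
\]
The right side does not increase with $Y$, so by comparison $Y(x)$ decreases as $\eps_1$ increases. Let $G$ be the supremum of those $\eps_1$ for which the first swing is unbounded. All negative values qualify, and those in (\ref{quarter}) do not. Hence $0\le G\le\eps_0/4$, and the solution runs away for $\eps_1<G$.

For $\eps_1>G$, choose $\tilde\eps\in(G,\eps_1)$. Its swing is bounded and so cannot pass $\sqrt{2\tilde\eps}$. The swing for $\eps_1$ then ends, in finite or infinite time, at a point with $x'=0$ and $-\sqrt{2\eps_1}\le x\le\sqrt{2\tilde\eps}$. This point is inside the well, so the solution enters the well in finite time. For $\kappa_*=0$, energy conservation gives $G=\eps_0/4$. For $\kappa_*^4\ge8\eps_0$ and $\eps_1>0$, on the segment $x'=-\kappa_*x/2$, $-\sqrt{2\eps_0}\le x\le0$, we have
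\[
(x'+\kappa_*x/2)'=|x|\big(|x|/2-\kappa_*^2/4\big)-\eps_1<0 .
\]
The swing cannot cross this segment, so $G=0$. This proves (\ref{G}).

Only finitely many jumps $\eps_0\to\eps_1$ occur in the rule (\ref{rule}). For $\kappa_*<\infty$ and $\eps_1\neq G(\eps_0)$, the limiting solution takes a finite time either to pass $x=A+1$ or to enter the well while staying below $A$. By continuous dependence, the same is true for (\ref{red}), provided that the site starts near its bottom and its two margins are close enough to $\eps_0$ and $\eps_1$. In the first case the site departs. In the second case Lemma~2(c) takes over.

\emph{Proof of Theorem 1.} Choose $\delta$ smaller than a quarter of the spacing of $\mathcal M\cup\{0,\mu_f\}$. Take it also so small that errors of $2\delta$ in the margins are allowed in the preceding paragraph. We prove two statements.

(I) No site departs before all its upstream neighbors have escaped.

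(II) Site $n$ does not depart while $\mu>\mu_n+\delta$. If $\mu_n>\mu_f$, it escapes before $\mu$ falls below $\mu_n-2\delta$.

We first prove (II) up to the first failure of (I), by induction in the downstream direction. During this period, the margin of a site that has not escaped jumps only when an upstream neighbor escapes.

A source has margin $\mu-\lambda_n$. By Lemma~2(b,c) it holds while $\mu\ge\lambda_n+\delta$. By Lemmas~2(a) and 1 it escapes within a fixed time after $\mu$ reaches $\lambda_n-\delta$.

Any other site has margin at least $\mu$ until its last upstream neighbor escapes. For a link the margin is $\mu$, and for a sink at an edge it is $\mu+|j_r|$. An interior sink has one earlier jump, from $\mu+j+h$ to at least $\mu+j-1/2$. Sources and links have $\mu_{n'}\ge j$, so by induction this jump occurs at $\mu\ge j-2\delta$. It satisfies (\ref{quarter}), because
\[
4\eps_1-\eps_0\ge6j-h-2-6\delta>0
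\]
for small $\delta$; recall that $j>1/2$ and $h<1$. In every case, Lemma~2(b,c) shows that the site does not depart until its last upstream neighbor has escaped.

If $\nu<\mu_f$, that neighbor never escapes, and (II) holds because $\mu_n\le\nu$. Otherwise it escapes with $\mu\in[\nu-2\delta,\nu+\delta]$. The margin of site $n$ then jumps from $\mu-\lambda_n+|j_r|+1/m$ to $\mu-\lambda_n$. If $\nu\le\lambda_n$, Lemma~2(a) applies once $\mu\le\nu-\delta$, in agreement with $\mu_n=\nu$. If $\nu>\lambda_n$ and $\kappa_*=\infty$, the site survives by Lemma~2(b).

Suppose that $\nu>\lambda_n$ and $\kappa_*<\infty$. At the jump the site is near its bottom. For an interior sink this holds because its two jumps are at least a time $\delta/\sigma$ apart, equal values having been set aside. The site therefore either departs within a fixed time or is captured, exactly as stated in (\ref{rule}). In all cases, a surviving site behaves from then on as a source with margin $\mu-\lambda_n$.

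Each step of the induction adds a delay bounded independently of the ramp, and a downstream chain has at most $N+1$ steps. We take $\sigma$ so small that $\mu$ changes by less than $\delta$ during the total delay. This proves (II) up to the first failure of (I). But we have also shown that, up to and including that time, no site departs ahead of its upstream neighbors. So (I) never fails. Theorem~1 follows from (II) and Lemma~1. \hfill$\square$

\emph{Proof of Theorem 2.} The argument above shows that sites $0,\dots,k-1$ escape in this order, at $\mu\le j+\delta$. At time $T_{k-1}$, just before the jump, all remaining sites have margins at most $2+\delta$. They are near their bottoms if $\kappa_*<\infty$, and they have $X\le-\sqrt\delta$ if $\kappa_*=\infty$. Reset $\mu$ to $3$ at any time in $[T_{k-1},T_{k-1}+c_1\eta^{-1/4}]$. During the delay, the point $(x,y)$ of site $k$, or respectively its value of $X$, moves by $O(c_1)$. After the reset all remaining margins are at least $3/2$, so (\ref{quarter}) holds with room to spare.

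For small $c_1$ and $\kappa_*<\infty$, Lemma~2(c) now holds these sites forever. For $\kappa_*=\infty$, $X$ is still negative and, by (\ref{drift}), cannot cross zero. The first $k$ sites obey (\ref{whirl}). \hfill$\square$

Both theorems remain true under sufficiently small changes of the initial data, including changes that break the symmetry $\psi_n^1=\psi_n^2$. Only step (v) used this symmetry. The half difference $\chi=(\psi_n^1-\psi_n^2)/2$ satisfies $\D\chi=(\sin\psi_n^2-\sin\psi_n^1)/2$, so $|\D\chi|\le\min(1,|\chi|)$. Hence $\ddot\chi$ is bounded. Moreover, a small enough perturbation keeps $|\dot\chi|\le1$ until any prescribed time after the bias takes its final value.

In Eq.~(\ref{local}), $p_0$ is shifted by $\pm\dot\chi(s_0)$. As long as $|\dot\chi|\le2+V/4$, the bound (\ref{twothirds}) thus holds for both horizontal JJs. It gives $|\dot\chi|\le1+CZ^{2/3}$, which is less than $2+V/4$ from a bounded time after $T$ onward. The condition is therefore never violated, and the rest of step (v) applies to each JJ separately. The proof can then be repeated until some further cell acquires its first escaped site, and it shows that this never happens. The DBs are thus reached from an open set of initial states.

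In summary, we have proved that a uniform current creates discrete breathers in frustrated Josephson ladders of any length, and we have found the rule that selects the whirling junctions. Switching starts at loaded edges and next to vortices. It spreads in the direction fixed by the screening currents and stops where the rule (\ref{rule}) allows a junction to survive. The proof requires weak damping and $\eta\ll\alpha^2$, and we have not computed its constants. The moderate anisotropy of existing samples, and the creation of breathers from resonant whirling states\cite{schuster}, remain open problems.

\end{document}
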